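\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,enumitem,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\DeclareMathOperator{\ch}{ch}
\newcommand{\ol}{\ch^{OL}}
\newcommand{\co}{\overline}

\begin{document}

\title{On the choice numbers of a graph and its complement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f(n)$ be the least value of $\ch(G)+\ch(\co G)$ over all graphs $G$ on $n$ vertices, where $\ch$ is the choice number. Erd\H{o}s, Rubin and Taylor asked how fast $f$ grows. It is easy to see that $f(n)\ge2\sqrt n$, and Alon proved $f(n)=O(\sqrt{n\log n})$. Here we prove $f(n)=(\lambda+o(1))\sqrt n$ for a constant $\lambda$ with $2\le\lambda<5.65$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a graph with complement $\co G$, and put $|G|=|V|$. A \emph{list assignment} $L$ gives each vertex $v$ a finite set $L(v)$ of colors. The graph is \emph{$L$-colorable} if it has a proper coloring in which each vertex receives a color from its own list. It is \emph{$k$-choosable} if it is $L$-colorable whenever all lists have size at least $k$, and the least such $k$ is the \emph{choice number} $\ch(G)$. These notions are due to Vizing \cite{Viz} and to Erd\H{o}s, Rubin and Taylor \cite{ERT}; see \cite{Tuza} for a survey.

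One of the oldest results relating a graph to its complement concerns ordinary coloring. Both of its bounds are attained for infinitely many $n$.

\begin{thm}[Nordhaus and Gaddum \cite{NG}]\label{NG-th}
Every graph $G$ on $n$ vertices satisfies $\chi(G)\chi(\co G)\ge n$ and $2\sqrt n\le\chi(G)+\chi(\co G)\le n+1$.
\end{thm}

Erd\H{o}s et al.\ \cite{ERT} showed that the upper bound remains true for choice numbers. The lower bound remains true because $\ch\ge\chi$, but it is not clear that it is anywhere near the truth. Put
\[
f(n)=\min\{\ch(G)+\ch(\co G):|G|=n\}.
\]
They asked whether there is a constant $\xi>0$ with $f(n)>n^{1/2+\xi}$ for all large $n$. Alon showed that there is not. His examples are the complete $k$-partite graphs $K_{s*k}$ with all parts of size $s$.

\begin{thm}[Alon \cite{Alon}]\label{A-th}
For $s,k\ge2$, $\ch(K_{s*k})=\Theta(k\log s)$. Consequently $f(n)=O(\sqrt{n\log n})$.
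\end{thm}

To our knowledge, the gap between $2\sqrt n$ and Alon's bound has not been narrowed since. The next example shows that sharper estimates for $\ch(K_{s*k})$, such as those of Gazit and Krivelevich \cite{GK}, cannot close it.

\begin{example}
Let $G=K_{s*k}$ with $s,k\ge2$, and put $n=sk$. The complement of $G$ consists of $k$ disjoint copies of $K_s$, so $\ch(\co G)=s$. If $s\le\sqrt{n\log n}$ then $\ch(G)=\Theta(n\log s/s)=\Omega(\sqrt{n\log n})$. So for every choice of $s$ and $k$, the sum $\ch(G)+\ch(\co G)$ is $\Omega(\sqrt{n\log n})$.
\end{example}

Our main result determines the order of $f$, and shows that $f(n)/\sqrt n$ converges. We do not determine the value of the limit.

\begin{thm}\label{M-th}
There is a constant $\lambda$ with $2\le\lambda<5.65$ such that $f(n)=(\lambda+o(1))\sqrt n$.
\end{thm}

The two choice numbers can also be prescribed separately. Let $N(a,b)$ be the largest order of a graph $G$ with $\ch(G)\le a$ and $\ch(\co G)\le b$. Cliques and their complements show that $N(a,b)\ge\max\{a,b\}$, and Theorem~\ref{NG-th} gives $N(a,b)\le ab$.

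\begin{thm}\label{N-th}
As $\min\{a,b\}\to\infty$,
\[
N(a,b)\ge(4/\lambda^2-o(1))\,ab.
\]
If also $\ln a=o(b)$ and $\ln b=o(a)$, then $N(a,b)=(4/\lambda^2+o(1))\,ab$. In particular, $N(a,b)\ge ab/8$ when $a$ and $b$ are large, and $N(a,b)=\Theta(ab)$ for all positive integers $a,b$.
\end{thm}

Our construction uses one of the exact results on $K_{s*k}$ for small $s$ \cite{Kie,NWWZ,KSW}, namely the following theorem.

\begin{thm}[Kierstead, Salmon and Wang \cite{KSW}]\label{KSW-th}
For every positive integer $k$, $\ch(K_{4*k})=\lceil(3k-1)/2\rceil$.
\end{thm}

Its proof first decides which vertices of a part will share a color, and \emph{merges} them. The merges are chosen extremally, so that no exchange between parts improves them. Hall's Theorem then supplies a system of distinct representatives (SDR). Our main lemma also makes an extremal choice, for joins whose parts are arbitrary graphs rather than independent sets. This lets us apply it repeatedly, to a graph and to its complement in turn. Each application loses a factor, but the product of these factors converges. Theorem~\ref{KSW-th} provides the graph from which the construction starts.

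Dividing the colors among the parts of a join is an old device; at random, it gives the upper bound in Theorem~\ref{A-th}. Keszegh and Zhu \cite{KZ} proved bounds for lexicographic products that imply $\ch(H\vee H)=O(\ch(H)+\log|H|)$. For iteration we need the coefficient of $\ch(H)$ to be asymptotically exact. The weights in our extremal choice are in the spirit of those used by Filmus and Ward \cite{FW} for local search in covering problems.

The on-line choice number $\ol(G)$, introduced by Schauz \cite{Sch} and Zhu \cite{Zhu}, is defined by a game. In each round Alice presents a nonempty set of the remaining vertices, and Bob deletes an independent subset of it. The graph is \emph{on-line $k$-choosable} if Bob can delete every vertex by the $k$th time it is presented, and $\ol(G)$ is the least such $k$. Always $\ch(G)\le\ol(G)$. In Section~\ref{OL} we show that the least value of $\ol(G)+\ol(\co G)$ is also $\Theta(\sqrt n)$.

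\section{Set-up}

The \emph{join} $X_1\vee\dots\vee X_t$ of disjoint graphs is obtained from their union by adding all edges between distinct $X_i$. We call the $X_i$ its \emph{parts}. Write $H^{\vee t}$ for the join of $t$ copies of $H$. Its complement is the disjoint union of $t$ copies of $\co H$. Thus
\begin{equation}\label{comp}
|H^{\vee t}|=t|H|\qquad\text{and}\qquad\ch(\co{H^{\vee t}})=\ch(\co H).
\end{equation}

Fix a real number $\mu>0$. For each integer $j\ge0$ define the \emph{weight}
\[
w_j=\int_0^1(1-x)^je^{\mu x}\,dx.
\]
Then $w_0>w_1>\dots>0$, and $w_0=(e^\mu-1)/\mu$. Integration by parts gives
\begin{equation}\label{rec}
jw_{j-1}=1+\mu w_j\qquad(j\ge1).
\end{equation}

Let $\theta>0$. Call a graph $X$ \emph{$\theta$-tolerant} if $X$ is $L$-colorable for every list assignment $L$ with
\[
\sum_{v\in V(X)}w_{|L(v)|}<\theta.
\]
Here lists may have different sizes and may be empty. We need two kinds of tolerant graphs.

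\begin{lem}\label{tol}
Let $l$ be a positive integer.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every $l$-choosable graph is $w_{l-1}$-tolerant.
\item Every disjoint union of copies of $K_l$ is $lw_{l-1}$-tolerant.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose the graph is not $L$-colorable. In (a), some list has size at most $l-1$, and it alone contributes at least $w_{l-1}$ to the sum.

In (b), the lists of some copy of $K_l$ have no SDR. By Hall's Theorem there are $j$ vertices, with $1\le j\le l$, whose lists have a union of size at most $j-1$. By \eqref{rec} these vertices contribute at least
\[
jw_{j-1}=1+\mu w_j\ge1+\mu w_l=lw_{l-1}.\qedhere
\]
\end{proof}

The next lemma is our main tool. The number of colors it charges per part does not depend on the number of parts.

\begin{lem}[Merging Lemma]\label{merge}
Let $G=X_1\vee\dots\vee X_t$, where each $X_i$ is $\theta$-tolerant and has at most $m$ vertices. Then $G$ is $k$-choosable for every integer $k>t(\mu+m/\theta)$.
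\end{lem}

\begin{proof}
Let $L$ be a list assignment in which all lists have size $k$, and let $C$ be the union of the lists. For $\alpha\in C$ and $i\in[t]$ put
\[
S(\alpha,i)=\{v\in V(X_i):\alpha\in L(v)\}.
\]
A \emph{merging} is a function $g:C\to[t]$. We think of $g$ as merging the set $S(\alpha,g(\alpha))$ and making $\alpha$ its representative. A vertex may lie in several merged sets. For $v\in V(X_i)$, let
\[
L_g(v)=\{\alpha\in L(v):g(\alpha)=i\}\qquad\text{and}\qquad s(v)=|L_g(v)|.
\]
Vertices in distinct parts have disjoint lists under $L_g$. So it suffices to find $g$ such that every part is $L_g$-colorable. Choose $g$ so that
\[
\nu=\sum_{v\in V(G)}\ \sum_{j=0}^{s(v)-1}w_j
\]
is maximum. Put $W_i=\sum_{v\in V(X_i)}w_{s(v)}$ and $W=\max_iW_i$. As the parts are $\theta$-tolerant, we only have to show that $W<\theta$.

For $\alpha\in C$ put
\[
p(\alpha)=\sum_{v\in S(\alpha,g(\alpha))}w_{s(v)-1}.
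\]
We claim that
\begin{equation}\label{exch}
\sum_{v\in S(\alpha,i)}w_{s(v)}\le p(\alpha)\qquad\text{for all }\alpha\in C\text{ and }i\in[t].
\end{equation}
If $i=g(\alpha)$, this holds because the weights decrease. Otherwise, changing $g(\alpha)$ to $i$ changes $\nu$ by the left side of \eqref{exch} minus the right side, and this cannot be positive.

Fix $i$ with $W_i=W$, and sum \eqref{exch} over all $\alpha\in C$. On the left, each vertex of $X_i$ is counted $k$ times. On the right, each vertex $v$ of $G$ is counted $s(v)$ times. Using \eqref{rec},
\[
kW\le\sum_{v:\,s(v)\ge1}s(v)\,w_{s(v)-1}\le\sum_{v\in V(G)}\bigl(1+\mu w_{s(v)}\bigr)\le tm+t\mu W.
\]
Thus $W\le tm/(k-t\mu)<\theta$.
\end{proof}

Optimizing $\mu$ gives a bound in terms of choice numbers alone.

\begin{lem}\label{join}
Let $H$ be a graph with $m\ge1$ vertices, and let $t$ be a positive integer.
\begin{enumerate}[label=\textup{(\alph*)}]
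\item If $H$ is $l$-choosable and $h\ge\ln(ml)$, then
\[
\ch(H^{\vee t})\le t\bigl(l+\sqrt{2lh}+h+2\bigr).
\]
\item If $p\ge\ch(H)$ is a real number and $y:=(4\ln m+2)/p\le1$, then
\[
\ch(H^{\vee t})\le tp\,(1+2\sqrt y).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Put $z=\sqrt{2h/l}$ and $\mu=l+\sqrt{2lh}+h=l(1+z+z^2/2)$. Then $l\le\mu\le le^z$. So
\[
w_{l-1}\ge e^{\mu-l}\int_{1-l/\mu}^1(1-x)^{l-1}\,dx=\frac{e^{\mu-l}}{l}\Bigl(\frac l\mu\Bigr)^l\ge\frac{e^{\mu-l-lz}}{l}=\frac{e^h}{l}\ge m.
\]
By Lemma~\ref{tol}(a), $H$ is $m$-tolerant. By Lemma~\ref{merge},
\[
\ch(H^{\vee t})\le\lfloor t(\mu+1)\rfloor+1\le t(\mu+2).
\]
This proves (a).

For (b), apply (a) with $l=\ch(H)\le m$ and $h=2\ln m$. Then $l\le p$, $\sqrt{2lh}\le p\sqrt y$, and $h+2\le py\le p\sqrt y$.
\end{proof}

As a first application we recover the upper bound in Theorem~\ref{A-th}. An independent set of size $s$ is $1$-choosable, so Lemma~\ref{join}(a) gives
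\[
\ch(K_{s*k})\le k\bigl(\ln s+\sqrt{2\ln s}+3\bigr).
\]
Here the logarithm multiplies $k$, because the parts have choice number $1$. When the choice number of the parts is much larger than the logarithm of their order, the logarithm is only an error term. Our construction keeps both the graph and its complement in this second situation.

\section{The main theorem}

Say that $H$ has \emph{type} $(n,p,q)$ if $|H|=n$, $\ch(H)\le p$ and $\ch(\co H)\le q$. The \emph{cost} of this type is $pq/n$; it is at least $1$ by Theorem~\ref{NG-th}. We first build one graph of small cost. The following lemma, proved at the end of the section, then turns it into graphs of all large sizes and almost the same cost.

\begin{lem}\label{amp}
Suppose some graph has type $(n,p,q)$, and
\[
x:=\frac{4\ln n+21}{\min\{p,q\}}\le1.
\]
Then, as $\min\{a,b\}\to\infty$,
\[
N(a,b)\ge(1-o(1))\,e^{-5\sqrt x}\,\frac{n}{pq}\,ab.
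\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{M-th}]
Put $t=10^8$.
\begin{enumerate}[label=\textbf{Step \arabic*.},wide=\parindent,labelindent=0pt]
\item Let $G_0=K_{4*2048}$. By Theorem~\ref{KSW-th}, $G_0$ has type $(8192,3072,4)$.

\item Let $G_1=(\co{G_0})^{\vee t}$. Each part of $G_1$ is a disjoint union of $2048$ copies of $K_4$. Take $\mu=17$. Using \eqref{rec},
\[
w_3=\frac{6}{\mu^4}\Bigl(e^\mu-1-\mu-\frac{\mu^2}2-\frac{\mu^3}6\Bigr)>1735.
\]
By Lemma~\ref{tol}(b) the parts are $\theta$-tolerant for $\theta=4w_3$, and
\[
\mu+\frac{8192}{\theta}<17+\frac{2048}{1735}<18.19.
\]
By Lemma~\ref{merge} and \eqref{comp}, $G_1$ has type $(8192t,\,18.2t,\,3072)$.

\item Let $G_2=(\co{G_1})^{\vee t}$. Apply Lemma~\ref{join}(a) with $l=3072$, $m=8192t$ and $h=36$. This is allowed since $\ln(ml)<35.5$. As $\sqrt{2lh}<471$, we get $\ch(G_2)\le3581t$. So $G_2$ has type $(8192t^2,\,3581t,\,18.2t)$, and the cost of this type is
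\[
\frac{3581\cdot18.2}{8192}<7.956.
\]

\item Apply Lemma~\ref{amp} to $G_2$. Since $\ln(8192t^2)<46$, we have $x<205/(18.2t)$ and $5\sqrt x<0.0017$. Also $7.956\,e^{0.0017}<7.97$. Thus $N(a,a)\ge a^2/7.97$ for all large $a$.

Passing to an induced subgraph increases neither $\ch(G)$ nor $\ch(\co G)$. So
\begin{equation}\label{fN}
f(n)\le2a\qquad\text{whenever }n\le N(a,a).
\end{equation}
Hence $f(n)\le2\lceil\sqrt{7.97\,n}\,\rceil$ for all large $n$. Define
\[
\lambda=\liminf_{n\to\infty}\frac{f(n)}{\sqrt n}.
\]
Then $2\le\lambda\le2\sqrt{7.97}<5.65$.

\item Choose a sequence of graphs $H$ whose orders $n$ tend to infinity, such that $p=\ch(H)$ and $q=\ch(\co H)$ satisfy $p+q=(\lambda+o(1))\sqrt n$. As $pq\ge n$, both $p$ and $q$ are $\Theta(\sqrt n)$. So along this sequence the number $x$ in Lemma~\ref{amp} tends to $0$. Moreover
\[
\frac{pq}{n}\le\frac{(p+q)^2}{4n}=\frac{\lambda^2}4+o(1).
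\]
Given $\varepsilon>0$, apply Lemma~\ref{amp} to one graph far enough along the sequence. This gives $N(a,b)\ge(4/\lambda^2-\varepsilon)ab$ for all large $a$ and $b$. That is,
\begin{equation}\label{Nlow}
N(a,b)\ge(4/\lambda^2-o(1))\,ab\qquad\text{as }\min\{a,b\}\to\infty.
\end{equation}
\end{enumerate}

By \eqref{fN} and \eqref{Nlow}, $f(n)\le(\lambda+o(1))\sqrt n$. The reverse inequality holds by the definition of $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{N-th}]
The first assertion is \eqref{Nlow}, and $4/\lambda^2>1/8$. If $\min\{a,b\}$ is bounded, then $N(a,b)\ge\max\{a,b\}=\Omega(ab)$. So $N(a,b)=\Theta(ab)$ in all cases.

It remains to prove the upper bound in the second assertion. For every $c$ we have $f(N(c,c))\le2c$. So Theorem~\ref{M-th} gives $N(c,c)\le(4/\lambda^2+o(1))c^2$ as $c\to\infty$.

Now let $\min\{a,b\}\to\infty$ with $\ln a=o(b)$ and $\ln b=o(a)$. There is a graph of type $(N(a,b),a,b)$. Since $N(a,b)\le ab$, the corresponding number $x$ tends to $0$. For each fixed large pair $a,b$, Lemma~\ref{amp} yields
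\[
e^{-5\sqrt x}\,\frac{N(a,b)}{ab}\le\liminf_{c\to\infty}\frac{N(c,c)}{c^2}\le\frac4{\lambda^2}.\qedhere
\]
\end{proof}

Finally we supply the postponed proof.

\begin{proof}[Proof of Lemma \ref{amp}]
Let $H_0$ have type $(n_0,p_0,q_0)=(n,p,q)$. Put $r=\min\{p,q\}$ and $M=4\ln n+21$, so that $x=M/r$. For $i\ge0$ define $H_{i+1}=(\co{H_i})^{\vee100}$ and
\[
y_i=\frac{4\ln n_i+2}{q_i},\qquad n_{i+1}=100n_i,\qquad p_{i+1}=100q_i(1+2\sqrt{y_i}),\qquad q_{i+1}=p_i.
\]

Let $j=\lfloor i/2\rfloor$. Since $q_{i+2}=p_{i+1}\ge100q_i$, we have $q_i\ge100^jr$. Since $4\ln100<18.5$ and $M\ge21$,
\[
4\ln n_i+2\le4\ln n+2+18.5(2j+1)\le M+37j\le4^jM.
\]
Thus $y_i\le25^{-j}x\le1$. By Lemma~\ref{join}(b), \eqref{comp} and induction, $H_i$ has type $(n_i,p_i,q_i)$ for every $i$.

Passing from $i$ to $i+1$ multiplies the cost by $1+2\sqrt{y_i}$, and
\[
\sum_{i\ge0}2\sqrt{y_i}\le4\sqrt x\sum_{j\ge0}5^{-j}=5\sqrt x.
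\]
So
\begin{equation}\label{cost}
\frac{p_iq_i}{n_i}\le e^{5\sqrt x}\,\frac{pq}n\qquad\text{for all }i.
\end{equation}
In the rest of the proof, implied constants may depend on $n,p,q$. Both $q_i$ and $p_i=q_{i+1}$ are $\Omega(10^i)=\Omega(\sqrt{n_i})$. So by \eqref{cost} both are $\Theta(\sqrt{n_i})$.

As $N(a,b)=N(b,a)$, we may assume $a\le b$. Choose $i$ maximum subject to $n_i\le a$. Then $n_i=\Theta(a)$, and $p_i,q_i=\Theta(\sqrt a)$. Two more joins bring the choice numbers up to $a$ and $b$.

First, $(4\ln n_i+2)/p_i=o(1)$ and $a/p_i\to\infty$. By Lemma~\ref{join}(b) there is an integer $t=(1-o(1))a/p_i$ such that $H':=H_i^{\vee t}$ has type $(tn_i,a,q_i)$.

Second, $tn_i=O(a^{3/2})$, so $(4\ln(tn_i)+2)/q_i=o(1)$. Also $b/q_i\to\infty$. By Lemma~\ref{join}(b) there is an integer $u=(1-o(1))b/q_i$ such that $(\co{H'})^{\vee u}$ has type $(utn_i,b,a)$.

Therefore
\[
N(a,b)\ge utn_i=(1-o(1))\,\frac{n_i}{p_iq_i}\,ab,
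\]
and \eqref{cost} completes the proof.
\end{proof}

It remains open whether $\lambda=2$, that is, whether the lower bound of Nordhaus and Gaddum is asymptotically attained by choice numbers.

\section{On-line Choosability}\label{OL}

The extremal choice in Lemma~\ref{merge} requires knowing all the lists in advance. In the game we replace it by a potential function, in the manner of Erd\H{o}s and Selfridge \cite{ES}. This preserves the order of magnitude, though not our bound on the constant.

\begin{thm}\label{OL-th}
For every $n$ there is a graph $G$ on $n$ vertices with $\ol(G)+\ol(\co G)=O(\sqrt n)$.
\end{thm}

\begin{proof}
Let $H$ be on-line $l$-choosable with $m$ vertices, and put $h=\ln(2m)$. We first show that
\begin{equation}\label{oljoin}
\ol(H\vee H)\le k:=\bigl\lfloor2l+2\sqrt{lh}+2h\bigr\rfloor.
\end{equation}
Put $r=k-2l+2$. Then $r>2\sqrt{lh}+2h$, so $r(r-2h)>4lh$ and $r^2>2hk$. Put $z=2r/k$ and
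\[
\beta=\frac{1+e^{-z}}2=e^{-z/2}\cosh(z/2)\le e^{-z/2+z^2/8}.
\]

In each round Bob selects one of the two parts. He answers the vertices presented in that part, if any, by his winning strategy for $H$, and he ignores the other part. Let $x(v)$ be the number of rounds so far in which $v$ was presented. Let $y(v)$ be the number of those rounds in which the part containing $v$ was selected. A vertex with $y(v)=l$ has been deleted. Define
\[
\Phi=\sum_{v\in V(H\vee H)}\beta^{\,k-x(v)}\,e^{z(l-1-y(v))}.
\]
Initially
\[
\Phi\le2m\,e^{-zr/2+kz^2/8}=2m\,e^{-r^2/(2k)}<1.
\]
When $v$ is presented, its term is multiplied by $e^{-z}/\beta$ if its part is selected, and by $1/\beta$ otherwise. These two factors have average $1$. So Bob can always select a part that does not increase $\Phi$. A vertex that survived its $k$th presentation would have $x(v)=k$ and $y(v)\le l-1$, and would contribute at least $1$ to $\Phi$. This is impossible, which proves \eqref{oljoin}.

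Now let $F_0=K_1$ and $F_{i+1}=\co{F_i}\vee\co{F_i}$, so that $|F_i|=2^i$. Put $q_i=\ol(\co{F_i})$. The graph $\co{F_{i+1}}$ consists of two disjoint copies of $F_i$, and Bob can play on them separately. So $q_{i+1}=\ol(F_i)$. Applying \eqref{oljoin} to $H=\co{F_i}$, for which $h\le i+1$, gives
\[
q_{i+2}=\ol(F_{i+1})\le2\bigl(\sqrt{q_i}+\sqrt{i+1}\bigr)^2.
\]
Thus the numbers $\rho_i=2^{-i/4}\sqrt{q_i}$ satisfy
\[
\rho_{i+2}\le\rho_i+2^{-i/4}\sqrt{i+1}.
\]
Since $\sum_i2^{-i/4}\sqrt{i+1}$ converges, the $\rho_i$ are bounded. Hence $\ol(F_i)$ and $\ol(\co{F_i})$ are both $O(2^{i/2})$. Given $n$, let $G$ be an induced subgraph of $F_{\lceil\log_2n\rceil}$ on $n$ vertices.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alon} N. Alon, \emph{Choice numbers of graphs: a probabilistic approach}, Combin. Probab. Comput. \textbf{1} (1992), 107--114.

\bibitem{ERT} P. Erd\H{o}s, A. L. Rubin, and H. Taylor, \emph{Choosability in graphs}, Congr. Numer. \textbf{26} (1980), 125--157.

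\bibitem{ES} P. Erd\H{o}s and J. L. Selfridge, \emph{On a combinatorial game}, J. Combin. Theory Ser. A \textbf{14} (1973), 298--301.

\bibitem{FW} Y. Filmus and J. Ward, \emph{The power of local search: maximum coverage over a matroid}, Proc. STACS 2012, 601--612.

\bibitem{GK} N. Gazit and M. Krivelevich, \emph{On the asymptotic value of the choice number of complete multi-partite graphs}, J. Graph Theory \textbf{52} (2006), 123--134.

\bibitem{KZ} B. Keszegh and X. Zhu, \emph{Choosability and paintability of the lexicographic product of graphs}, Discrete Appl. Math. \textbf{223} (2017), 84--90.

\bibitem{Kie} H. A. Kierstead, \emph{On the choosability of complete multipartite graphs with part size three}, Discrete Math. \textbf{211} (2000), 255--259.

\bibitem{KSW} H. A. Kierstead, A. Salmon, and R. Wang, \emph{On the choice number of complete multipartite graphs with part size four}, European J. Combin. \textbf{58} (2016), 1--16.

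\bibitem{NWWZ} J. A. Noel, D. B. West, H. Wu, and X. Zhu, \emph{Beyond Ohba's Conjecture: a bound on the choice number of $k$-chromatic graphs with $n$ vertices}, European J. Combin. \textbf{43} (2015), 295--305.

\bibitem{NG} E. A. Nordhaus and J. W. Gaddum, \emph{On complementary graphs}, Amer. Math. Monthly \textbf{63} (1956), 175--177.

\bibitem{Sch} U. Schauz, \emph{Mr.\ Paint and Mrs.\ Correct}, Electron. J. Combin. \textbf{16} (2009), R77.

\bibitem{Tuza} Zs. Tuza, \emph{Graph colorings with local constraints---a survey}, Discuss. Math. Graph Theory \textbf{17} (1997), 161--228.

\bibitem{Viz} V. G. Vizing, \emph{Coloring the vertices of a graph in prescribed colors}, Diskret. Analiz \textbf{29} (1976), 3--10.

\bibitem{Zhu} X. Zhu, \emph{On-line list colouring of graphs}, Electron. J. Combin. \textbf{16} (2009), R127.

\end{thebibliography}

\end{document}
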